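\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}
\newtheorem{claim}[lemma]{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\fZ}{\mathfrak{Z}}
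\newcommand{\bE}{\mathbf{E}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\SP}{\mathbf{SP}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\fr}[1]{\Q\langle #1\rangle}
\newcommand{\tfr}[1]{\widetilde{\Q}\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Hg}{\operatorname{Hg}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}

\begin{document}
\title[The arithmetic Kodaira--Spencer class]{Non-degeneracy of the arithmetic Kodaira--Spencer class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the kernel of Ayoub's arithmetic Kodaira--Spencer map on the Hodge cohomology of every smooth projective variety over a subfield of $\CC$: it consists of the classes supported on a divisor. In particular the map is injective on global differential forms. We also show that the target sheaf in weight $r$, evaluated on a number field $k$, contains $k\otimes K_{2r-1}(k)$. Thus the arithmetic differentials of the prime numbers are linearly independent. The main step is that $\P^1$-localisation of $h$-sheaves commutes with restriction to proper schemes. This allows Hodge theory to take the place of reduction modulo $p$.
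\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a subfield $k$ of $\CC$. Write $\Sm$ for the site of smooth $k$-schemes, with either the Nisnevich or the \'etale topology, and $D(\Sm)$ for the derived category of sheaves of $\Q$-vector spaces on it. An object $A$ is \emph{$\P^1$-local} if $H^i(U,A)\to H^i(U\times\P^1,A)$ is bijective for all $U$ and $i$. The inclusion of the local objects has a left adjoint $L$, the \emph{$\P^1$-localisation} of Ayoub \cite{ay}. The sheaf $\sO$ is local. The sheaves $\Omega^r=\Omega^r_{-/k}$ with $r\geq1$ are not.
\medbreak

The classical Kodaira--Spencer class is the class of the extension
\[0\to \sO\otimes_k\Omega^1_{k/\Q}\to\Omega^1_{-/\Q}\to\Omega^1\to0\]
of $\Omega^1$ by a local sheaf. Over a number field it is zero, and Faltings \cite{fa} asked for a substitute. Ayoub constructed one. He proved that $L\Omega^1$ has no homology in degrees $\leq0$, so that $\Omega^1$ has a universal extension by a local sheaf. It follows formally that $L\Omega^r$ has no homology in degrees $<r$ (Proposition \ref{prop;conn}). For $r\geq1$ we thus have a sheaf and a morphism
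\begin{equation}\label{eq;kappa}
N^r=\sH_r(L\Omega^r),\qquad \kappa^r:\Omega^r\to N^r[r].
\end{equation}
The morphism $\kappa^1$ is the \emph{arithmetic Kodaira--Spencer class}, and $N^1(k)$ plays the role of the module of differentials of $k$. The morphism $\kappa^r$ is the analogue of the $r$-th iterate of the Kodaira--Spencer map.

The construction gives no indication of whether these classes are non-zero, a question raised by Ayoub in \cite{ay-talk}. In \cite{ay} he shows that the class is not identically zero, by relating it to the Deligne--Illusie classes \cite{di} at almost all primes.\footnote{See \cite{dz} for the view of the Deligne--Illusie class at a single prime as a Kodaira--Spencer class.} To our knowledge this is the only method that has been available. To apply it to a given variety, one needs infinitely many primes at which the Deligne--Illusie class is non-zero. For elliptic curves over a number field with a real place, the supersingular primes of Elkies \cite{el} will do. We know of no such result for a general abelian variety.
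\medbreak

We settle the non-vanishing problem on Hodge cohomology, for all smooth projective varieties and in all degrees. For $X$ smooth and projective over $k$ of pure dimension $d$, put
\begin{equation}\label{eq;con}
\Con^{r,q}(X)=\sum_{f:Y\to X} f_*H^{q-1}(Y,\Omega^{r-1})\ \subset\ H^q(X,\Omega^r),
\end{equation}
where $Y$ runs over the smooth projective $k$-schemes of pure dimension $d-1$ and $f_*$ is the Gysin map. This is the first step of the coniveau filtration. If $X$ is not equidimensional, we define it componentwise.

\begin{thm}\label{thm;kernel}
Let $X$ be smooth and projective over $k$. For all $r\geq1$ and $q\geq0$, the sequence
\[0\to\Con^{r,q}(X)\to H^q(X,\Omega^r)\xrightarrow{\ \kappa^r\ }H^{q+r}(X,N^r)\]
is exact.
\end{thm}

The cases $q=0$ and $r=q=1$ read as follows.

\begin{cor}\label{cor;kernel}
Let $X$ be smooth and projective over $k$.
\begin{itemize}
\item[(1)] The map $\kappa^r:H^0(X,\Omega^r)\to H^r(X,N^r)$ is injective. In particular the arithmetic Kodaira--Spencer class is non-zero on every curve of positive genus and on every non-zero abelian variety.
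\item[(2)] Assume $k$ is algebraically closed. A class $\alpha\in H^1(X,\Omega^1)$ is a $k$-linear combination of divisor classes if and only if $\kappa^1(\alpha)=0$.
\end{itemize}
\end{cor}

Our second theorem concerns the value of $N^r$ on the base field. In \S\ref{periods} we define natural homomorphisms $\lambda_r:K_{2r-1}(k)\to N^r(k)$ as secondary Chern classes.

\begin{thm}\label{thm;K}
Assume that $r=1$ or that $k$ is a number field. Then the map
\[k\otimes K_{2r-1}(k)\to N^r(k),\qquad a\otimes z\mapsto a\lambda_r(z)\]
is injective.
\end{thm}

For $r=1$ this has an explicit form. Define a sheaf $\beta$ by the exact sequence
\begin{equation}\label{eq;beta}
0\to\beta\to\sO\otimes\sO^\times\to\Omega^1\to0,\qquad a\otimes b\mapsto a\,db/b.
\end{equation}
For absolute differentials of fields, the kernel is Cathelineau's group $\beta_2$ \cite{ca}. The class $\kappa^1$ is the push-out of \eqref{eq;beta} along a unique map $j:\beta\to N^1$ (see \S\ref{class}).

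\begin{cor}\label{cor;beta}
The map $j:\beta\to N^1$ is injective. In particular, for $k=\Q$, the elements $j(1\otimes p)\in N^1(\Q)$, where $p$ runs over the prime numbers, are linearly independent.
\end{cor}

We do not compute the whole sheaf $N^r$, and our results say nothing about the Deligne--Illusie classes themselves.

\subsection{Restriction to proper schemes}

The difficulty is that $L\Omega^r$ is built from $\Omega^r$ by attaching cells $U\times\P^1$ with $U$ arbitrary. Differential forms on such $U$ have poles of unbounded order at infinity, so Hodge theory does not apply to them. We show that, in the $h$-topology, only proper $U$ matter.

Let $\Sch$ be the site of complex schemes with the $h$-topology. Let $\Prop$ be the site of proper complex schemes, whose coverings are the finite jointly surjective families. Let $\pi_*$ denote restriction of sheaves from $\Sch$ to $\Prop$.

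\begin{thm}\label{thm;intro-proj}(Corollary \ref{cor;proj})
The functor $R\pi_*:D(\Sch)\to D(\Prop)$ commutes with $\P^1$-localisation.
\end{thm}

Let $\SP$ be the category of smooth projective complex schemes, and $\hD$ the derived category of presheaves on $\SP$. Take $k=\CC$. For a complex of sheaves $A$ on any of our three sites, write $A^\flat\in\hD$ for $X\mapsto R\Gamma(X,A)$. Call a presheaf $B$ on $\SP$ \emph{birational} if it comes from an additive functor on effective Chow motives with rational coefficients, and $B(X)\simeq B(X\times\P^1)$ for all $X$ (cf. \cite{ks}).

\begin{thm}\label{thm;ext}
Let $k=\CC$ and let $B$ be a birational presheaf. Every morphism $(\Omega^r)^\flat\to B[n]$ in $\hD$ factors through $(L\Omega^r)^\flat$.
\end{thm}

Theorems \ref{thm;kernel} and \ref{thm;K} follow by applying this to morphisms supplied by the $\partial\bar\partial$-lemma. Studying a theory that is not $\A^1$-invariant through its values on projective varieties is also the idea behind the $\A^1$-colocalisation of Annala, Hoyois and Iwasa \cite{ahi2}. We do not use their results.
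\medbreak

The sections are arranged as follows.

In \S\ref{loc} we set up $\P^1$-localisation and define $\kappa^r$. No novelty is claimed for this section.

In \S\ref{proj} we prove a projection formula for $R\pi_*$ by a computation on Riemann--Zariski spaces. It implies Theorem \ref{thm;intro-proj}.

In \S\ref{bir} we deduce Theorem \ref{thm;ext}.

In \S\ref{kernel} we prove Theorem \ref{thm;kernel}, using two lemmas on coniveau from the appendix.

In \S\ref{periods} we construct a period map on $N^r(\CC)$ and compare it with Beilinson's regulator.

In \S\ref{Kgroups} we deduce Theorem \ref{thm;K} and Corollary \ref{cor;beta}.

\subsection*{Notation and conventions}
Schemes are separated and of finite type over the base field. Sheaves and presheaves take values in $\Q$-vector spaces, derived categories are unbounded, and unadorned tensor products are over $\Z$.

For a scheme $U$ we write $\fr U$ for the free sheaf on $U$. For a simplicial scheme or a simplicial set, the same symbol denotes the associated complex. We put $H^i(M,A)=\Hom(M,A[i])$.

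Homology sheaves $\sH_i$ and truncations $\tau_{\geq n}$ are indexed homologically. A complex $A$ is \emph{$n$-connective} if $\sH_i(A)=0$ for $i<n$. With rational coefficients, a smooth scheme $X$ has cohomological dimension $\leq\dim X$ for both topologies on $\Sm$. Finally, $\Q(r)=(2\pi i)^r\Q$.

\section{$\P^1$-localisation and the Kodaira--Spencer class}\label{loc}

\subsection{Local objects}

Let $\sC$ be one of the sites $\Sm$, $\Sch$, $\Prop$. Let $T$ be the kernel of $\fr{\P^1}\to\Q$.

\begin{defn}
Let $\bE(\sC)\subset D(\sC)$ be the localising subcategory generated by the objects $T\otimes\fr U$ with $U\in\sC$. A morphism is a \emph{$\P^1$-equivalence} if its cone lies in $\bE(\sC)$.
\end{defn}

The sheaves $\fr U$ generate $D(\sC)$, so $\bE(\sC)$ is a tensor ideal. Its right orthogonal consists of the local objects. By Bousfield localisation, every $A$ has a $\P^1$-equivalence $A\to LA$ to a local object, unique up to unique isomorphism. On $\Sm$ the objects $\fr U$ are compact, so $L$ commutes with direct sums.

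\begin{thm}[Ayoub \cite{ay}; see also \cite{ma}]\label{thm;ayoub}
On $\Sm$, the functor $L$ preserves $n$-connective objects. Equivalently, truncations of local objects are local.
\end{thm}

\begin{rk}
The two forms are equivalent for the following reason. If $A$ is local, the first form makes $\tau_{\geq n}A$ a retract of $L\tau_{\geq n}A$. If $A$ is $n$-connective, the second form shows that $LA\to\tau_{<n}LA$ is zero.

Only the Nisnevich case needs to be quoted. With rational coefficients, the forgetful functor from \'etale to Nisnevich sheaves is exact and preserves cohomology. Hence the second form passes to the \'etale topology.
\end{rk}

\subsection{Contractible objects}

For a smooth simplicial scheme $X$, let $\tfr X$ be the fibre of $\fr X\to\Q$. We call $X$ \emph{contractible} if $\tfr X\in\bE(\Sm)$. If a smooth group $G$ acts on $X\in\Sm$, we write $[X/G]$ for the nerve of the action groupoid, and $BG=[\Spec k/G]$.

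\begin{prop}\label{prop;contr}
\begin{itemize}
\item[(1)] The sheaf $\sO^\times\otimes\Q$ lies in $\bE(\Sm)$.
\item[(2)] The projection of a projective bundle $\P(E)\to X$ in $\Sm$ is a $\P^1$-equivalence.
\item[(3)] The blow-up of $X\in\Sm$ along a smooth, nowhere dense centre is a $\P^1$-equivalence.
\item[(4)] $B\GL_n$ is contractible.
\end{itemize}
\end{prop}

The proof uses $I=[\A^1/\Gm]$ as an interval, as in the weighted homotopies of \cite{ahi}; compare also \cite{ma}.

\begin{proof}
We rely on three elementary facts.
\begin{itemize}
\item[(a)] If $P$ is a contractible $G$-scheme, then $[X\times P/G]\to[X/G]$ is a $\P^1$-equivalence, since it is one in each simplicial degree.
\item[(b)] A covering of $X$ by two invariant open subsets gives a Mayer--Vietoris triangle for $\tfr{[X/G]}$.
\item[(c)] If $X\to Y$ is a Zariski locally trivial $G$-torsor, then $\fr{[X/G]}\simeq\fr Y$.
\end{itemize}

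\begin{claim}\label{claim;I}
$B\Gm$ is contractible, and so is $[\A^m/\Gm]$ for the scalar action of weight $1$ or $-1$.
\end{claim}

Write $A_+=\P^1-\infty$ and $A_-=\P^1-0$. Put $a_\pm=L\tfr{[A_\pm/\Gm]}$ and $b=L\tfr{B\Gm}$. By (a), (b) and (c), the projection $a_+\oplus a_-\to b$ is an isomorphism. Its restriction to $a_+$ is therefore a split monomorphism. The fixed point $0$ makes it a split epimorphism as well. Hence $a_-=0$. By symmetry $a_+=0$, and so $b=0$.

In particular $I$ is contractible. So for any morphism $h:X\times I\to Y$ of simplicial schemes, the restrictions $h_0,h_1$ to the points $0,1\in\A^1$ agree after applying $L$. Now the map $(x,t)\mapsto tx$ is equivariant for the multiplication $\Gm^2\to\Gm$. It defines a morphism $h:[\A^m/\Gm]\times I\to[\A^m/\Gm]$ such that $h_1$ is the identity and $h_0$ factors through $B\Gm$. This proves the claim in weight $1$. The case of weight $-1$ is isomorphic to it.
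\medbreak

(1) Put $C=\tfr{B\Gm}$. For $i\geq1$ we have $\sH_i(C)=\bigwedge^i(\sO^\times\otimes\Q)$, and the squaring map $\phi$ of $\Gm$ acts on this sheaf by $2^i$. So $\phi-2$ is zero on $\sH_1(C)[1]$ and invertible on $\tau_{\geq2}C$. The connecting map between these two objects therefore vanishes. Thus $(\sO^\times\otimes\Q)[1]$ is a direct summand of $C\in\bE(\Sm)$.
\medbreak

(2) By Mayer--Vietoris it suffices to show that $\P^n$ is contractible. Let $\Gm$ act diagonally on $P=(\P^1)^{n+1}$. Cover $P$ by $U=A_+^{n+1}$ and $V=\bigcup_i V_i$, where $V_i=\{x_i\in A_-\}$. Every intersection of some of the $V_i$ has the form $A_-^m\times(\P^1)^{n+1-m}$. By (a), (b) and the claim, $[V/\Gm]$, $[U/\Gm]$ and $[P/\Gm]$ are contractible. Hence so is $[U\cap V/\Gm]$. Since $U\cap V=\A^{n+1}-0$, we conclude by (c).
\medbreak

(3) The cone of $\fr{\Bl_ZX}\to\fr X$ satisfies Mayer--Vietoris in $X$. By Nisnevich excision it is unchanged by an \'etale map $X'\to X$ which is an isomorphism over $Z$. Zariski locally, $(X,Z)$ is linked by such maps to $(Z\times\A^c,Z\times0)$ (see the proof of \cite[\S3, Th.~2.23]{mv}), and hence to $(Z\times\P^c,Z\times 0)$. Both $\P^c$ and the $\P^1$-bundle $\Bl_0\P^c$ over $\P^{c-1}$ are contractible by (2).
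\medbreak

(4) Let $Q\subset G=\GL_n$ be the group of upper triangular matrices. By (2), $G/Q$ is contractible. Since $G\to G/Q$ has local sections, (a) shows that $BQ\to BG$ is a $\P^1$-equivalence.

Put $\mu(t)=\operatorname{diag}(t^n,\dots,t)$. The endomorphisms $c_t(g)=\mu(t)g\mu(t)^{-1}$ of $Q$ extend to $t\in\A^1$, and $c_0$ is the projection to the diagonal torus. The formula
\[(g,\ u:t\to ut)\mapsto\mu(u)c_t(g)\]
defines a morphism of groupoids $h:BQ\times I\to BQ$, because $c_{ut}(g)\mu(u)=\mu(u)c_t(g)$. Here $h_1$ is the identity and $h_0$ factors through the contractible object $(B\Gm)^n$.
\end{proof}

\subsection{The classes $\kappa^r$}\label{class}

The case $r=1$ of the next statement is \cite[Th.~6.2]{ay}.

\begin{prop}\label{prop;conn}
$L\Omega^r$ is $r$-connective.
\end{prop}

\begin{proof}
Let $\sC_n$ be the class of objects $A$ such that $LA$ is $n$-connective. It is stable under extensions, direct sums, direct summands and $[1]$. Hence it contains every sheaf which has a left resolution by sheaves in $\sC_n$. By Theorem \ref{thm;ayoub}, every sheaf lies in $\sC_0$, and $\sC_m\otimes\sC_n\subset\sC_{m+n}$.

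By Proposition \ref{prop;contr}(1), the connecting map $\Omega^1\to\beta[1]$ of \eqref{eq;beta} is a $\P^1$-equivalence. So $\Omega^1\in\sC_1$. The sheaf $\Omega^r$ is a direct summand of $\Omega^{r-1}\otimes_\sO\Omega^1$. As $\Omega^1$ is flat over $\sO$, this tensor product is resolved by the bar complex with terms $\Omega^{r-1}\otimes\sO^{\otimes m}\otimes\Omega^1$. We conclude by induction on $r$.
\end{proof}

We define $\kappa^r$ as the composite $\Omega^r\to L\Omega^r\to N^r[r]$. By functoriality $N^r$ is a sheaf of $k$-vector spaces, and it is local by Theorem \ref{thm;ayoub}. Since $\Omega^1\to\beta[1]$ is a $\P^1$-equivalence, $\kappa^1$ factors through it uniquely. This defines $j:\beta\to N^1$.

\subsection{Base change}\label{basechange}

Let $\sigma:k\to\CC$ be any embedding. We mark objects over $\CC$ by a subscript. For $A\in D(\Sm_\CC)$, the presheaf $U\mapsto R\Gamma(U\otimes_\sigma\CC,A)$ satisfies hyperdescent and defines $\sigma_*A\in D(\Sm)$. The object $\sigma_*N^r_\CC[r]$ is local and has no homology in degrees $>r$. So the composite $\Omega^r\to\sigma_*\Omega^r_\CC\to\sigma_*N^r_\CC[r]$ factors uniquely through $\kappa^r$. This gives a morphism
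\begin{equation}\label{eq;bc}
N^r\to\sigma_*N^r_\CC
\end{equation}
compatible with $\kappa^r$. By uniqueness it is $\sigma$-semilinear and compatible with $j$.

\section{Projection formula}\label{proj}

The $h$-topology on $\Sch$ is generated by Zariski coverings and proper surjections. The inclusion $\Prop\to\Sch$ preserves finite limits and coverings. So it defines a morphism of topoi $\pi$, with $\pi^*\fr P=\fr P$ for $P\in\Prop$.

\begin{thm}\label{thm;proj}
The functor $R\pi_*$ commutes with direct sums. For $A\in D(\Sch)$ and $P\in\Prop$, the natural map
\begin{equation}\label{eq;proj}
R\pi_*A\otimes\fr P\to R\pi_*(A\otimes\fr P)
\end{equation}
is an isomorphism.
\end{thm}

We first compute the stalks of $R\pi_*$. The use of valuation rings as points of the $h$-topology is taken from Goodwillie and Lichtenbaum \cite{gl}.

Let $K$ be an algebraically closed field of finite transcendence degree over $\CC$. The functor $Y\mapsto Y(K)$ on $\Prop$ preserves finite limits and takes coverings to surjective families. It therefore defines a point of the topos, with stalk functor
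\[G\mapsto G_K=\varinjlim_{\Spec K\to Y}G(Y).\]
In this colimit we may restrict to \emph{models}, that is, to integral $Y$ for which $\Spec K\to Y$ is dominant and $K$ is algebraic over $\CC(Y)$.

These points form a conservative family. Indeed, suppose that $s\in G(Y)$ vanishes in all the stalks. For each generic point $\eta$ of $Y$, it then vanishes on some proper $Y_\eta\to Y$ whose image contains $\eta$. By properness the $Y_\eta$ cover $Y$.

Let $\fZ$ be the limit of the topological spaces of the models, with projections $p_Y:\fZ\to Y$. This is the Riemann--Zariski space of $K/\CC$. It is a spectral space whose points are the valuation rings $V$ of $K$ containing $\CC$. For an $h$-sheaf $F$, put
\[F_\fZ=\varinjlim_Y\ p_Y^{-1}(F|_{Y_{\mathrm{Zar}}}).\]
Its stalk at $V$ is $F(V):=\varinjlim F(\Spec R)$, where $R$ runs over the finitely generated subalgebras of $V$. By \cite[Tag 0A37]{stacks} we have
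\begin{equation}\label{eq;limit}
H^i(\fZ,F_\fZ)=\varinjlim_Y H^i_{\mathrm{Zar}}(Y,F).
\end{equation}

\begin{lemma}\label{lem;stalk}
\begin{itemize}
\item[(1)] The functor $F\mapsto F(V)$ is exact and commutes with tensor products. It takes $\fr U$ to the vector space with basis $U(V)$.
\item[(2)] The maps $H^i_{\mathrm{Zar}}(Y,F)\to H^i_h(Y,F)$ induce isomorphisms
\[H^i(\fZ,F_\fZ)\isom(R^i\pi_*F)_K.\]
\end{itemize}
\end{lemma}

\begin{proof}
A $V$-point lifts along a Zariski covering because $V$ is local. It lifts along a proper surjection by the valuative criterion, because $K$ is algebraically closed. So $U\mapsto U(V)$ defines a point of the $h$-topos, which gives (1).

By (1), both sides of (2) are $\delta$-functors of $F$. They agree for $i=0$. If $F$ is injective, then each $F|_{Y_{\mathrm{Zar}}}$ is flasque, so both sides vanish for $i>0$ by \eqref{eq;limit}. This gives (2).
\end{proof}

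\begin{proof}[Proof of Theorem \ref{thm;proj}]
With rational coefficients, every object of $\Sch$ has finite $h$-cohomological dimension \cite[\S3.4]{v1}. Since the site is noetherian, it follows that the objects $\fr U$ are compact in $D(\Sch)$ (cf. \cite[\S1.1]{cd}). The sheaf $R^i\pi_*A$ is associated to $Y\mapsto H^i_h(Y,A)$. Hence $R\pi_*$ commutes with direct sums.

The objects $A$ for which \eqref{eq;proj} is invertible thus form a localising subcategory. We may therefore assume that $A=F$ is a sheaf, and check the assertion on the stalk at $K$.

Every $x\in P(K)$ comes from a morphism from a model to $P$. So it defines a global section of $\fr P_\fZ$. Multiplication by these sections gives a map
\begin{equation}\label{eq;constant}
\bigoplus_{x\in P(K)}F_\fZ\to(F\otimes\fr P)_\fZ.
\end{equation}
Since $P$ is proper, $P(V)=P(K)$ for every $V\in\fZ$. By Lemma \ref{lem;stalk}(1), the map \eqref{eq;constant} is an isomorphism. Cohomology of a spectral space commutes with direct sums. So Lemma \ref{lem;stalk}(2) gives
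\[\bigoplus_{x\in P(K)}(R^i\pi_*F)_K\isom \big(R^i\pi_*(F\otimes\fr P)\big)_K.\]
This is the map induced by \eqref{eq;proj}, because the comparison of Zariski and $h$-cohomology of $Y$ is compatible with multiplication by sections over $Y$.
\end{proof}

\begin{cor}\label{cor;proj}
We have $R\pi_*\bE(\Sch)\subset\bE(\Prop)$, and $R\pi_*LA\simeq LR\pi_*A$ for every $A\in D(\Sch)$.
\end{cor}

\begin{proof}
By the theorem, $R\pi_*(T\otimes\fr U)\simeq T\otimes R\pi_*\fr U$, which lies in $\bE(\Prop)$. This gives the inclusion, since $R\pi_*$ commutes with direct sums. Hence $R\pi_*A\to R\pi_*LA$ is a $\P^1$-equivalence. Its target is clearly local.
\end{proof}

\section{Birational presheaves}\label{bir}

In this section $k=\CC$, and we prove Theorem \ref{thm;ext}.

Every proper scheme is covered by a smooth projective one. By the comparison lemma \cite[III, 4.1]{sga4}, sheaves on $\Prop$ are the same as sheaves on $\SP$ for the induced topology. It follows that the functor
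\begin{equation}\label{eq;flat}
D(\Prop)\to\hD,\qquad A\mapsto A^\flat
\end{equation}
is fully faithful: it is right adjoint to sheafification, and the counit is invertible.

The following lemma is a form of the descent theorem of Gillet and Soul\'e \cite{gs}. We include the usual weight argument (cf. \cite{bon}).

\begin{lemma}\label{lem;gs}
Let $X_\bullet\to X_{-1}$ be a hypercovering in $\Prop$ with all $X_m\in\SP$. Then the complex of rational Chow motives
\[\cdots\to M(X_1)\to M(X_0)\to M(X_{-1})\to0\]
is split exact.
\end{lemma}

\begin{proof}
We work in Voevodsky's category of effective motives with rational coefficients. Effective Chow motives form a full subcategory of compact objects, closed under direct summands. For any two of them, $\Hom(M,M'[i])=0$ when $i>0$ \cite[Cor.~4.2.6]{v2}. Rational motives satisfy $h$-descent \cite[Th.~4.1.12]{v2}. So the complex $C$ with $\Q_{\mathrm{tr}}(X_m)$ in degree $m\geq-1$ is zero in this category.

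Let $C_{\leq m}$ be the subcomplex of terms of degree $\leq m$, and put $Z_m=C_{\leq m}[-m]$. We have triangles
\[Z_{m+1}\to M(X_{m+1})\to Z_m\to Z_{m+1}[1].\]
Up to sign, the differential is the composite $M(X_{m+1})\to Z_m\to M(X_m)$. Since $C\simeq0$, the object $Z_{m+1}[1]$ is a homotopy colimit of iterated extensions of the objects $M(X_i)[i-m-1]$ with $i\geq m+2$. So if $Z_m$ is a Chow motive, the triangle splits, and $Z_{m+1}$ is a Chow motive too. We conclude by induction, starting from $Z_{-1}=M(X_{-1})$.
\end{proof}

\begin{lemma}\label{lem;birlocal}
A birational presheaf $B$ extends to a sheaf on $\Prop$ which is local and satisfies $B^\flat=B$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem;gs}, the complex $0\to B(X_{-1})\to B(X_0)\to\cdots$ is exact for every hypercovering as in that lemma. By Chow's lemma and resolution of singularities, every surjection in $\SP$ extends to such a hypercovering. Likewise, every hypercovering of an object of $\SP$ is refined by one (cf. \cite[6.2]{de3}). The first fact shows that $B$ is a sheaf. The second, with Verdier's theorem \cite[V, 7.4.1]{sga4}, shows that $H^i(X,B)=0$ for $X\in\SP$ and $i>0$.

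It follows that $\Hom(T\otimes\fr X,B[i])=0$ for all $X\in\SP$ and all $i$. The sheaves $\fr X$ with $X\in\SP$ generate $D(\Prop)$, so $B$ is local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;ext}]
For $A\in D(\Sch)$, the presheaf $U\mapsto R\Gamma_h(U,A)$ on $\Sm$ satisfies hyperdescent. It defines an object $\nu A\in D(\Sm)$ with the same cohomology, which is local if $A$ is.

Let $\Omega^r_h$ be the $h$-sheafification of $\Omega^r$. Huber and J\"order prove that $H^i_h(U,\Omega^r_h)=H^i_{\mathrm{Zar}}(U,\Omega^r)$ for smooth $U$ \cite[Th.~3.6 and Th.~3]{hj}. In other words $\nu\Omega^r_h=\Omega^r$. The map $\Omega^r\to\nu L\Omega^r_h$ factors through $L\Omega^r$. With Corollary \ref{cor;proj}, we obtain morphisms in $\hD$
\[(R\pi_*\Omega^r_h)^\flat=(\Omega^r)^\flat\to(L\Omega^r)^\flat\to(R\pi_*L\Omega^r_h)^\flat=(LR\pi_*\Omega^r_h)^\flat.\]
By Lemma \ref{lem;birlocal} and the full faithfulness of \eqref{eq;flat}, any morphism from the first term to $B[n]$ factors through the last term. It therefore factors through $(L\Omega^r)^\flat$.
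\end{proof}

\section{Kernel of the Kodaira--Spencer map}\label{kernel}

We begin with the version of Theorem \ref{thm;kernel} for the whole complex $L\Omega^r$.

\begin{thm}\label{thm;kernelL}
For $X$ smooth and projective over $k$, the kernel of
\[H^q(X,\Omega^r)\to H^q(X,L\Omega^r)\]
contains $\Con^{r,q}(X)$. If $k=\CC$, the two are equal.
\end{thm}

The proof uses a functorial form of the Hodge decomposition. Let $k=\CC$. Let $\sA=\bigoplus\sA^{r,q}$ be the presheaf of complex $C^\infty$ forms on $\Sm$, with its Hodge filtration $F$. Put $\sZ^{r,q}=\sA^{r,q}\cap\Ker\partial$. Let $H^{r,q}$ be the presheaf $X\mapsto H^q(X,\Omega^r)$ on $\SP$.

The Dolbeault complex $\sA^{r,\bullet}$ satisfies hyperdescent. So the inclusion $\Omega^r\to\sA^{r,\bullet}$ induces a morphism $(\Omega^r)^\flat\to\sA^{r,\bullet}$ in $\hD$, which is invertible by GAGA. By the $\partial\bar\partial$-lemma \cite[\S\S5--6]{dgms}, the maps
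\[(\sA^{r,\bullet},\bar\partial)\leftarrow(\sZ^{r,\bullet},\bar\partial)\to(\sZ^{r,\bullet}/\partial\sA^{r-1,\bullet},0)\]
are quasi-isomorphisms on every compact K\"ahler manifold. They commute with holomorphic pull-back. We thus have $\CC$-linear isomorphisms in $\hD$
\begin{equation}\label{eq;formal}
(\Omega^r)^\flat\simeq\sA^{r,\bullet}\simeq\sZ^{r,\bullet}\simeq\bigoplus_qH^{r,q}[-q].
\end{equation}

\begin{lemma}\label{lem;B}
The rule $B^{r,q}(X)=H^q(X,\Omega^r)/\Con^{r,q}(X)$ defines a birational presheaf on $\SP$.
\end{lemma}

\begin{proof}
Let $X$ be connected. Consider the maps
\[\Gamma_*:H^{q-1}(Y,\Omega^{r-1})\to H^q(X,\Omega^r),\]
where $Y\in\SP$ is arbitrary and $\Gamma$ is a cycle on $Y\times X$ of dimension $\dim X-1$. By resolving the components of $\Gamma$, we see that the sum of their images is $\Con^{r,q}(X)$. This description is stable under composition with correspondences of degree $0$. So $B^{r,q}$ is an additive functor on effective Chow motives.

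The map $B^{r,q}(X)\to B^{r,q}(X\times\P^1)$ is split injective. It is surjective because $H^q(X\times\P^1,\Omega^r)$ is the sum of $H^q(X,\Omega^r)$ and the Gysin image from $X\times0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;kernelL}]
Take $\alpha=f_*\eta$ with $f:Y\to X$ as in \eqref{eq;con}. We show that $\alpha$ vanishes in $H^q(X,L\Omega^r)$.

Suppose first that $Y$ is a smooth divisor in $X$. Put $W=\Bl_{Y\times0}(X\times\P^1)$. The projection $W\to X$ is a $\P^1$-equivalence by Proposition \ref{prop;contr}(3). It has two sections $s_0$ and $s_1$, given by the strict transforms of $X\times0$ and $X\times1$. Hence $s_0^*=s_1^*$ on $H^q(W,L\Omega^r)$.

The strict transform $\widetilde Y$ of $Y\times\P^1$ is disjoint from $s_0(X)$, and it meets $s_1(X)$ transversally along $Y$. Let $\widetilde\alpha\in H^q(W,\Omega^r)$ be the Gysin image of the pull-back of $\eta$ to $\widetilde Y$. Then $s_0^*\widetilde\alpha=0$ and $s_1^*\widetilde\alpha=\alpha$. This settles the case of a smooth divisor.

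In general, choose a composite $b:X'\to X$ of blow-ups in smooth centres such that $b^{-1}(f(Y))$ is a simple normal crossing divisor $\bigcup D_i$. The class $b^*\alpha$, viewed in singular cohomology, vanishes on the complement of this divisor. By \cite[Cor.~8.2.8]{de3} it is a sum of Gysin images from the $D_i$. Taking Hodge components, the same holds in Hodge cohomology over $\CC$, and hence over $k$. So $b^*\alpha$ vanishes in $H^q(X',L\Omega^r)$. As $b$ is a $\P^1$-equivalence, $\alpha$ vanishes in $H^q(X,L\Omega^r)$.

Now let $k=\CC$. By \eqref{eq;formal} there is a morphism $(\Omega^r)^\flat\to B^{r,q}[-q]$ which induces the projection $H^q(X,\Omega^r)\to B^{r,q}(X)$. By Lemma \ref{lem;B} and Theorem \ref{thm;ext}, this projection factors through $H^q(X,L\Omega^r)$. This gives the opposite inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;kernel}]
By Theorem \ref{thm;kernelL}, $\kappa^r$ kills $\Con^{r,q}(X)$. Conversely, suppose $\kappa^r(\alpha)=0$. By \eqref{eq;bc} and Lemma \ref{lemA1}, we may assume that $k=\CC$ and that $X$ is connected. We argue by induction on $\dim X$.

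Assume $\dim X\leq q+r$. Then $H^q(X,\tau_{\geq r+1}L\Omega^r)=0$ by the bound on cohomological dimension. So $H^q(X,L\Omega^r)\to H^{q+r}(X,N^r)$ is injective, and Theorem \ref{thm;kernelL} applies.

Assume $\dim X>q+r$. By induction, $\alpha|_Y\in\Con^{r,q}(Y)$ for every smooth hyperplane section $Y$. Lemma \ref{lemA2} then gives $\alpha\in\Con^{r,q}(X)$.
\end{proof}

\section{Periods}\label{periods}

\subsection{Secondary Chern classes}

Let $G=\GL_n$. Let $\Sigma$ be a simplicial set with a map to the nerve $BG(k)$ of the discrete group $G(k)$. Form the cone
\begin{equation}\label{eq;cone}
\fr\Sigma\to\fr{BG}\to C_\Sigma\xrightarrow{\ e\ }\fr\Sigma[1].
\end{equation}
Since $R\Gamma(\Spec k,\Omega^r)=0$, we may regard the universal Chern class in Hodge cohomology as an element
\[c_r\in H^r(BG,\Omega^r)=H^r(C_\Sigma,\Omega^r).\]
The sheaf $N^r$ is local and $BG$ is contractible. So $H^i(BG,N^r)=0$ for $i>0$, and
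\[e^*:H^{2r-1}(\Sigma,N^r(k))\isom H^{2r}(C_\Sigma,N^r).\]

\begin{defn}
Define $\lambda_\Sigma\in H^{2r-1}(\Sigma,N^r(k))$ by $e^*\lambda_\Sigma=\kappa^r(c_r)$. For $\Sigma=BG(k)$ this is a homomorphism
\[\lambda_r:H_{2r-1}(\GL_n(k),\Q)\to N^r(k).\]
It is compatible with stabilisation in $n$ and with \eqref{eq;bc}. Its composite with the Hurewicz map is again written $\lambda_r:K_{2r-1}(k)\to N^r(k)$.
\end{defn}

In what follows, signs $\pm$ depend only on the degrees involved.

\begin{lemma}\label{lem;secondary}
Let $A'\to A\to A''\xrightarrow{\delta}A'[1]$ be a triangle in $D(\Sm)$ with $R\Gamma(\Spec k,A'')=0$. Let $t\in H^i(BG,A)$, with images
\[t''\in H^i(BG,A'')=H^i(C_\Sigma,A''),\qquad t'\in H^i(\Sigma,A)=H^i(\Sigma,A').\]
Then $\delta t''=\pm e^*t'$.
\end{lemma}

\begin{proof}
Represent the triangle by a termwise split exact sequence of $K$-injective complexes. A cochain on $C_\Sigma$ is a pair of cochains, one on $BG$ and one on $\Sigma$. Choose cocycles $t$ and $t'$, and a cochain $s$ with $t|_\Sigma=t'+ds$. The coboundary of $(t,s)$ is $\pm(0,t')$. So the image of $(t,s)$ in $A''$ represents $t''$, and the lemma follows.
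\end{proof}

Apply this to \eqref{eq;beta} and the tautological cocycle $1\otimes x$ on $B\Gm$, which lifts $c_1$. We get
\begin{equation}\label{eq;lambda1}
\lambda_1(a)=\pm j(1\otimes a)\qquad(a\in k^\times).
\end{equation}

\subsection{Comparison with the regulator}

For the rest of this section $k=\CC$, and we put $R=\CC/\Q(r)$. For a $\Q$-vector space $V$, let $\sS_V$ be the presheaf of smooth singular cochains with values in $V$. The complexes $\sS_V$ and $F^r\sA$ satisfy hyperdescent on $\Sm$. Integration defines a triangle
\begin{equation}\label{eq;deligne}
\sS_R[-1]\to\sD(r)\to F^r\sA\xrightarrow{\ \delta\ }\sS_R,
\end{equation}
where $\sD(r)$ computes analytic Deligne cohomology. Beilinson's universal Chern class \cite{be} gives an element $c_r^\sD\in H^{2r}(BG,\sD(r))$. It has the same image as $c_r$ in $H^r(BG,\sA^{r,\bullet})$. Its restriction to $BG(\CC)$ is, by definition, the regulator
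\[\reg:H_{2r-1}(\GL_n(\CC),\Q)\to R.\]

\begin{thm}\label{thm;per}
There is an additive map $\per:N^r(\CC)\to\CC\otimes R$ such that
\[\per(a\lambda_r(z))=\pm\, a\otimes\reg(z)\]
for all $n$, all $a\in\CC$ and all $z\in H_{2r-1}(\GL_n(\CC),\Q)$.
\end{thm}

We first construct the map. For a $\Q$-vector space $V$, the presheaf $\underline V(X)=H^0(X(\CC),V)$ on $\SP$ is birational.

By the $\partial\bar\partial$-lemma, the inclusion $\bigoplus_i\sZ^{i,\bullet}[-i]\to\sA$ is a quasi-isomorphism on $\SP$. With \eqref{eq;formal}, this gives a retraction in $\hD$ of $\underline\CC\to\sA\simeq\sS_\CC$. Precompose it with $\sS_\Q\to\sS_\CC$, and follow it by a $\Q$-linear retraction $\CC\to\Q$. The result is a retraction of $\underline\Q\to\sS_\Q$. Tensoring with $R$, we obtain a morphism in $\hD$
\[\epsilon:\sS_R\to\underline R\]
which induces the identity on the cohomology of a point.

Let $\Hg^r(X)=H^{2r}(X,\Q(r))\cap H^{r,r}(X)$ be the space of Hodge classes. Using \eqref{eq;formal}, define
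\[\gamma:\Hg^r[-2r]\to H^{r,r}[-2r]\to\sZ^{r,\bullet}[-r]\to F^r\sA\xrightarrow{\ \delta\ }\sS_R\xrightarrow{\ \epsilon\ }\underline R.\]
The Hodge structure $H^{2r}(X,\Q(r))$ is semisimple, and $\Hg^r(X)$ is an isotypic component of it. So $\CC\otimes\Hg^r\to H^{r,r}$ has a natural retraction. We obtain a morphism
\begin{equation}\label{eq;per}
(\Omega^r)^\flat\to H^{r,r}[-r]\to\CC\otimes\Hg^r[-r]\xrightarrow{1\otimes\gamma}\underline{\CC\otimes R}[r].
\end{equation}
By Theorem \ref{thm;ext} it extends to a morphism
\[\per:(L\Omega^r)^\flat\to\underline{\CC\otimes R}[r].\]
Its effect on $H^{-r}(\Spec\CC,-)$ is the map of Theorem \ref{thm;per}.

Since $\per$ is defined only on projective varieties, we need a projective substitute for $C_\Sigma$.

\begin{lemma}\label{lem;model}
Every $z\in H_{2r-1}(G(\CC),\Q)$ comes from a finite simplicial set $\Sigma\to BG(\CC)$ of dimension $\leq 2r-1$ for which there is a commutative square in $D(\Sm)$
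\[\begin{CD}
\fr{P_\bullet}@>>>\fr Y\\
@VVV@VV{\sW}V\\
\fr\Sigma@>>>\fr{BG}.
\end{CD}\]
Here $Y$ is a product of Grassmannians, and the right arrow classifies a vector bundle $\sW$. Each $P_m$ is a finite disjoint union of projective spaces, and $\pi_0(P_\bullet)=\Sigma$. The top and left arrows come from morphisms of simplicial schemes.
\end{lemma}

\begin{proof}
The class $z$ comes from a finite simplicial complex $\Delta$ of dimension $\leq 2r-1$ with a local system $V$ of rank $n$. Let $0,\dots,N$ be the vertices of $\Delta$. Describe $V$ by a cocycle $g_{il}\in G(\CC)$ on the edges.

For a simplex $s$, let $\P_s\subset\P^N$ be the corresponding coordinate subspace. Put $S=\bigcup_s\P_s$ and $U_i=S\cap\{x_i\neq0\}$. An intersection of some of the $U_i$ is non-empty exactly when the indices form a simplex. So the $g_{il}$ are the transition matrices of a vector bundle $\sV$ on $S$. Compatibly with inclusions of faces, we have
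\begin{equation}\label{eq;flatbundle}
\sV|_{\P_s}=V_s\otimes_\CC\sO,
\end{equation}
where $V_s$ is the space of sections of $V$ over $s$.

For large $l$, the bundle $\sV(l)$ is globally generated. This gives a morphism $f:S\to Y=\mathrm{Gr}\times\P^N$ with $f^*\sW\simeq\sV$. Here $\sW$ is the external product of the universal quotient bundle and $\sO(-l)$.

Let $\Sigma$ be the nerve of the poset of simplices of $\Delta$, that is, its barycentric subdivision. A choice of bases of the $V_s$ gives a map $\Sigma\to BG(\CC)$ classifying $V$. Put
\[P_m=\coprod_{s_0\subset\dots\subset s_m}\P_{s_0}.\]
Then $f$ induces $P_\bullet\to Y$. By \eqref{eq;flatbundle}, the vector bundles on $P_\bullet$ pulled back from $Y$ and from $\Sigma$ are isomorphic. Now $BG$ is locally equivalent to the stack of vector bundles of rank $n$. So the square commutes in the homotopy category of simplicial sheaves, and hence in $D(\Sm)$.
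\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;per}]
Take the data of Lemma \ref{lem;model}, and use normalised complexes. Let $M$ be the cone of $\fr{P_\bullet}\to\fr Y$. It is a bounded complex of smooth projective schemes in degrees $\geq0$, with $M_0=Y$. So it also defines an object of $\hD$, and $H^i(M,A)=H^i(M,A^\flat)$ for $A\in D(\Sm)$.

Complete the square to a morphism of triangles, with third arrow $\theta:M\to C_\Sigma$. Then $e_M=e\theta$ is the evident map of complexes $M\to\fr{P_\bullet}[1]\to\fr\Sigma[1]$. Since $Y$ is connected and $\pi_0(P_\bullet)=\Sigma$, for every vector space $V$ we have
\begin{equation}\label{eq;eM}
e_M^*:H^{2r-1}(\Sigma,V)\isom H^{2r}(M,\underline V).
\end{equation}

Put $u=\theta^*c_r\in H^r(M,\Omega^r)$. Let $\rho\in H^{2r-1}(\Sigma,R)$ be the pull-back of $\reg$. We compute the image of $au$ under \eqref{eq;per} in two ways.

\begin{claim}\label{claim;1}
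The image of $au$ is $e_M^*\per(a\lambda_\Sigma)$.
\end{claim}

By Propositions \ref{prop;contr}(4) and \ref{prop;conn}, we have $H^r(BG,L\Omega^r)=0$. So the image of $c_r$ in $H^r(C_\Sigma,L\Omega^r)$ is $e^*x$ for some $x\in H^{r-1}(\Sigma,L\Omega^r)$. This group equals $H^{2r-1}(\Sigma,N^r(\CC))$, because $\dim\Sigma\leq2r-1$ and $L\Omega^r$ is $r$-connective. By the definition of $\lambda_\Sigma$, we have $x=\lambda_\Sigma$. Hence $au$ maps to $e_M^*(a\lambda_\Sigma)$ in $H^r(M,L\Omega^r)$. Applying $\per$ proves the claim.

\begin{claim}\label{claim;2}
The image of $au$ is $\pm e_M^*(a\otimes\rho)$.
\end{claim}

All terms of $M$ have cohomology only of types $(i,i)$. So \eqref{eq;formal} gives
\[H^r(M,\Omega^r)=H^0(M,H^{r,r})\subset H^{r,r}(Y).\]
Under this identification $u$ is $c_r(\sW)$, which is a Hodge class. Thus $u\in H^0(M,\Hg^r)$, and the image of $au$ is $a\otimes\gamma(u)$.

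By definition $\gamma(u)=\epsilon\delta(\widetilde u)$, for a certain lift $\widetilde u\in H^{2r}(M,F^r\sA)$ of $u$. On the terms of $M$, the complex $F^{r+1}\sA$ has cohomology only in degrees $\geq2r+2$. So $H^{2r}(M,F^{r+1}\sA)=0$, and the lift is unique. Therefore $\widetilde u=\theta^*\widetilde c$, where $\widetilde c$ is the image of $c^\sD_r$ in $H^{2r}(BG,F^r\sA)=H^{2r}(C_\Sigma,F^r\sA)$.

Lemma \ref{lem;secondary}, applied to \eqref{eq;deligne}, gives $\delta\widetilde c=\pm e^*\rho$. Hence $\delta\widetilde u=\pm e_M^*\rho$ in $H^{2r}(M,\sS_R)$. Since $\epsilon$ is the identity on the cohomology of a point, we get $\gamma(u)=\pm e_M^*\rho$. This proves the claim.
\medbreak

By the two claims and \eqref{eq;eM}, we have $\per(a\lambda_\Sigma)=\pm a\otimes\rho$. We conclude by evaluating on a cycle of $\Sigma$ which maps to $z$.
\end{proof}

\section{Consequences for $K$-groups}\label{Kgroups}

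\begin{proof}[Proof of Theorem \ref{thm;K}]
Under either hypothesis, the map
\begin{equation}\label{eq;borel}
K_{2r-1}(k)\otimes\Q\to\prod_{\sigma:k\to\CC}\CC/\Q(r),\qquad z\mapsto(\reg(\sigma z))_\sigma
\end{equation}
is injective. For $r=1$, this holds because $\reg$ is the logarithm $\CC^\times\otimes\Q\simeq\CC/\Q(1)$, up to sign. For a number field and $r\geq2$, it follows from the injectivity of Borel's regulator \cite{bo}. Indeed, the projection of $\reg$ to $\CC/(2\pi i)^r\mathbb{R}$ is a non-zero multiple of Borel's regulator \cite{be,bu}.

Suppose $\sum_ia_i\lambda_r(z_i)=0$, with $a_i\in k$ linearly independent over $\Q$ and $z_i\in K_{2r-1}(k)\otimes\Q$. By \eqref{eq;bc} and Theorem \ref{thm;per}, for every $\sigma$ we have
\[\sum_i\sigma(a_i)\otimes\reg(\sigma z_i)=0\quad\text{in }\CC\otimes\CC/\Q(r).\]
Hence $\reg(\sigma z_i)=0$ for all $i$ and $\sigma$. By the injectivity of \eqref{eq;borel}, all $z_i$ vanish.
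\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;beta}]
We check injectivity on stalks. Let $A$ be the henselisation of a local ring of a smooth $k$-scheme, or its strict henselisation in the \'etale case. It is a domain of characteristic zero and of cardinality at most that of $\CC$. So there is an embedding of rings $A\to\CC$. Let $\sigma$ be its restriction to $k$. By \S\ref{basechange} we have a commutative square
\[\begin{CD}
\beta(A)@>{j}>>N^1(A)\\
@VVV@VVV\\
\CC\otimes\CC^\times@>{j}>>N^1_\CC(\CC).
\end{CD}\]
The left arrow is injective, because $\beta(A)\subset A\otimes A^\times\subset\CC\otimes\CC^\times$. The bottom arrow is injective by \eqref{eq;lambda1} and Theorem \ref{thm;K}. So the top arrow is injective. For the last assertion, note that $\beta(\Q)=\Q\otimes\Q^\times$ has the elements $1\otimes p$ as a basis.
\end{proof}

\section{Appendix}

Here are the two facts on coniveau used in \S\ref{kernel}. Both are proved by standard methods.

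\begin{lemma}\label{lemA1}
For $X$ smooth and projective over $k\subset\CC$, we have
\[\Con^{r,q}(X)\otimes_k\CC=\Con^{r,q}(X_\CC).\]
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear. Take $f:Y\to X_\CC$ as in \eqref{eq;con}. Spread it out to a morphism $\mathcal{Y}\to X\times S$, where $S$ is the spectrum of a smooth $k$-subalgebra of $\CC$ and $p:\mathcal{Y}\to S$ is smooth and projective. The relative Gysin map induces a map of vector bundles
\[R^{q-1}p_*\Omega^{r-1}_{\mathcal{Y}/S}\to\big(H^q(X,\Omega^r)/\Con^{r,q}(X)\big)\otimes_k\sO_S,\]
compatible with base change. It suffices to show that this map vanishes at each closed point $s\in S$.

Take $\eta\in H^{q-1}(\mathcal{Y}_s,\Omega^{r-1})$. For every $c\in k(s)$, the trace of $c\,f_{s*}\eta$ from $k(s)$ to $k$ is a Gysin image for the $k$-morphism $\mathcal{Y}_s\to X$. So it lies in $\Con^{r,q}(X)$. The trace form is non-degenerate, so $f_{s*}\eta\in\Con^{r,q}(X)\otimes_kk(s)$.
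\end{proof}

For $X\in\SP$, put $H^n(X)=H^n(X(\CC),\CC)$ and $\Con^n(X)=\bigoplus_{r+q=n}\Con^{r,q}(X)$, with $\Con^{0,n}=0$. For $X$ connected, $\Con^n(X)$ is the sum of the Gysin images of the groups $H^{n-2}(Y)$ with $\dim Y=\dim X-1$.

\begin{lemma}\label{lemA2}
Let $X\subset\P^N_\CC$ be smooth, projective and connected, of dimension $d>n\geq1$. Let $\alpha\in H^n(X)$. If $\alpha|_Y\in\Con^n(Y)$ for every smooth hyperplane section $Y$, then $\alpha\in\Con^n(X)$.
\end{lemma}

\begin{proof}
Take a general pencil $(Y_t)$ of hyperplane sections, with smooth base locus $Z$. Let $b:\widetilde X\to X$ be the blow-up along $Z$. Write $\iota:E\to\widetilde X$ for the exceptional divisor and $p:E\to Z$ for its projection. These data are defined over a countable algebraically closed field $k_0\subset\CC$. Fix $t\in\CC$ transcendental over $k_0$.

By Lemma \ref{lemA1}, $\Con^n(Y_t)$ is spanned by Gysin images from varieties defined over $k_0(t)$. We compactify them over $\P^1$ and resolve singularities. This gives a morphism $g:D\to\widetilde X$, with $D$ smooth and projective of pure dimension $d-1$, such that
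\[\alpha|_{Y_t}\in g_{t*}H^{n-2}(D_t).\]
Both $D$ and $\widetilde X$ are smooth over a Zariski neighbourhood of $t$ in $\P^1$. There the Gysin maps form a morphism of local systems, and these local systems are semisimple \cite[Th.~4.2.6]{de2}. The class $\alpha|_{Y_t}$ is invariant under monodromy, so it is the image of an invariant class. By \cite[Th.~4.1.1]{de2}, that class is the restriction of some $\eta\in H^{n-2}(D)$. Write
\begin{equation}\label{eq;A2}
b^*\alpha-g_*\eta=b^*x+\iota_*p^*y,\qquad x\in H^n(X),\ y\in H^{n-2}(Z).
\end{equation}

Since $n-2<\dim Z$, the weak Lefschetz theorem gives $y=y'|_Z$ with $y'\in H^{n-2}(X)$. Let $h$ be the hyperplane class. Restricting \eqref{eq;A2} to $Y_t$ gives $(x+hy')|_{Y_t}=0$. Since $n\leq\dim Y_t$, weak Lefschetz now gives $x=-hy'$, which lies in $\Con^n(X)$. Applying $b_*$ to \eqref{eq;A2}, we get
\[\alpha=(bg)_*\eta+x+(b\iota)_*p^*y\in\Con^n(X).\qedhere\]
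\end{proof}

\end{document}
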